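# Cancellation of factorials and hypergeometric values: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Zudilin's paper *Cancellation of factorials*, an explicit irrationality measure for values of generalized hypergeometric $G$-functions. Factorials are cancelled by passing to integer parameters, and the zero estimate comes from one Wronskian. The printed statement needs two corrections. Terminating series must be excluded, and its constant $\Phi$ must be enlarged whenever it fails to bound the denominators of the series. All other constants are retained, and the lower parameters need not be distinct.

Bibliography: 15 titles.

## 1. Introduction

Two elementary observations contain most of the arithmetic we need. Throughout, $\ell$ is a prime, $\operatorname{den}$ is the least common denominator, $d_k=\operatorname{lcm}(1,\dots,k)$, $(\lambda)_k=\lambda(\lambda+1)\cdots(\lambda+k-1)$, and
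$$\chi(b)=\sum_{\ell\mid b}\frac{\log\ell}{\ell-1},\qquad \rho(b)=\prod_{\ell\mid b}\Bigl(1-\frac1\ell\Bigr)^{-1}\sum_{\substack{1\le i\le b\\(i,b)=1}}\frac1i .$$

**Example 1.** The polynomial $(\lambda)_k/k!$ takes integer values on $\mathbb Z$, which is dense in $\mathbb Z_\ell$. Its value at a rational $\lambda$ with denominator $b$ is therefore $\ell$-integral for all $\ell\nmid b$. Also $b^k(\lambda)_k\in\mathbb Z$. So the numbers $(\lambda)_i/i!$, $i\le k$, have a common denominator at most $(be^{\chi(b)})^k$.

**Example 2.** In an $m$-fold iterated integral of power series with integral coefficients, the coefficients up to $t^k$ become integral after multiplication by $d_k^m$.

These examples combine because, for a dense set of integer parameters, the hypergeometric equation is solved by iterated integrals.

Let $\alpha_j,\beta_j\in\mathbb Q$ with $\beta_j\notin\{-1,-2,\dots\}$, and put
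$$f(z)=\sum_{k\ge0}f_kz^k,\qquad f_k=\prod_{j=1}^m\frac{(\alpha_j)_k}{(\beta_j+1)_k},\qquad \gamma=\sum_{j=1}^m(\alpha_j-\beta_j).$$
We assume the following conditions, of which 1)–4) are those of [1]. Lists are compared modulo $\mathbb Z$ and up to order.

- **0)** No $\alpha_j$ lies in $\{0,-1,-2,\dots\}$.
- **1)** No difference $\alpha_i-\beta_j$ is an integer.
- **2)** There are no $u,v\in\mathbb Q$ and positive integers $m_1+m_2=m$ for which one of the lists $\alpha,\beta$ is $(\frac{u+i}{m_1})_{0\le i<m_1}\cup(\frac{v+i}{m_2})_{0\le i<m_2}$ and the other is $(\frac{u+v+i}{m})_{0\le i<m}$.
- **3)** There is no divisor $m_0\ge2$ of $m$ such that adding $1/m_0$ preserves both lists.
- **4)** $2\gamma\notin\mathbb Z$.

**Definition.** Put $\varphi_k=\operatorname{den}(f_0,\dots,f_k)$. A number $\Phi$ is *admissible* if $\limsup\varphi_k^{1/k}\le\Phi$.

The constants of [1] are expressed through
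$$b_0=\operatorname{den}(\gamma,\beta_1,\dots,\beta_m),\qquad q_1=\prod_j\operatorname{den}\alpha_j,\qquad q_2=\prod_j\operatorname{den}\beta_j,$$
$$\Phi_0=e^{\rho(\operatorname{den}\beta_1)+\dots+\rho(\operatorname{den}\beta_m)}\,\frac{q_1}{\operatorname{lcm}(q_1,q_2)},$$
and the largest modulus $H\ge1$ of a coefficient of $\prod(z+\alpha_j)$ or $\prod(z+\beta_j)$. Our goal is [1, Theorem 6], whose corrected form is Theorem 2 in §6.

## 2. History of the problem

Galochkin [2] introduced the cancellation of factorials as a hypothesis on $G$-functions, and D. V. and G. V. Chudnovsky [3] proved that it holds. Irrationality exponents close to $2$ come from the graded Padé approximations of G. V. Chudnovsky [4], developed for $G$-functions by Zudilin [5]. Fischler and Rivoal [6] proved a general zero estimate for this method and applied it to $E$-functions. It is applied to logarithms in [7]. Explicit Padé approximations give irrationality measures for $m=1$ [8] and linear independence results for general $m$ [9].

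The proof in [1] computes a cancellation constant by a calculus of noncommuting matrices. It deduces algebraic independence of $f$ and its first $m-1$ derivatives from theorems of Katz and Nesterenko, and then invokes the main theorem of [5].

The proof below replaces this whole chain, including the main theorem of [5]. Its outside inputs are Siegel's lemma, the prime number theorem and three facts about monodromy groups stated in §4.

Several of its ideas are borrowed. The auxiliary form is that of [4], [5]. Counting zeros of a Wronskian is the method of Bertrand and Beukers [10], and Lemma 2 verifies a nondegeneracy condition of the kind isolated in [6]. The triangularization in Lemma 1 is an elementary case of the argument of Dwork and Robba [11]. A harmonic sum as in Theorem 1 occurs in Dwork [12]. Our contribution is the reduction to integer parameters, the proof of Lemma 2, and the resulting short route to the theorem.

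Two examples explain the corrections to [1].

**Example 3.** The parameters $m=1$, $\alpha_1=0$, $\beta_1=1/3$ satisfy 1)–4), but $f=1$. Thus [1, Theorem 6] is false without condition 0).

**Example 4.** Take $\alpha=(1/\ell,\,1/3-1/\ell)$ and $\beta=(0,1/2)$ with $\ell>200$. Conditions 0)–4) hold, $b_0=6$ and $\Phi_0=e^3/2$. Since $\ell^{2k}$ divides $\operatorname{den}f_k$, the number $\Phi_0$ is not admissible, contrary to [1, Lemma 13].

Lemma 11 of [1] fails here too. It asserts the cancellation constant $6e^{\chi(6)+2}<154$. In its notation, the coefficient of $z^k$ in $T^kQ^{[k]}/k!$ is the matrix $\binom{A_1+A_2}{k}$. This has the eigenvalue $\binom{1/\ell}{k}$, so the constant is at least $\ell$.

We prove the theorem for every admissible $\Phi\ge\Phi_0$, keeping the printed $b_0$. When $\Phi_0$ is admissible, as the proof in [1] requires, this is exactly the printed conclusion. When it is not, we neither prove nor disprove the estimate with $\Phi_0$; Remark 2 gives an explicit replacement.

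Conditions 0)–4) also allow algebraic functions, such as ${}_2F_1(-\frac16,\frac12;\frac23;z)$, for which the algebraic independence used in [1] fails. Our proof includes these cases.

## 3. Cancellation of factorials for the hypergeometric system

From now on $b=\operatorname{den}(\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m)$, $T=z(1-z)$ and $\delta=z\,d/dz$. The series satisfies
$$\Bigl(\prod_j(\delta+\beta_j)-z\prod_j(\delta+\alpha_j)\Bigr)f=\beta_1\cdots\beta_m. \tag{1}$$
Multiplying by $b^m$, we see that the column $Y=(f,b\delta f,\dots,(b\delta)^{m-1}f)^{\mathsf T}$ solves a companion system
$$y'=Ay+B, \tag{2}$$
where the entries of $bTA$ and $bTB$ lie in $\mathbb Z[z]$ and have degree at most $1$. In particular, the singularities $0,1,\infty$ are regular.

If a row $x$ solves the adjoint system $x'=-xA$ and $u=xy$, then
$$(x,u)'=(x,u)\,\Omega,\qquad \Omega=\begin{pmatrix}-A&B\\0&0\end{pmatrix}.$$
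Let $\Omega_0$ be the identity matrix and $\Omega_{k+1}=\Omega_k'+\Omega\Omega_k$. Taylor's formula reads
$$(x,u)\bigl(z+T(z)t\bigr)=(x,u)(z)\,\Gamma(z,t),\qquad \Gamma(z,t)=\sum_{k\ge0}\frac{T^k\Omega_k}{k!}\,t^k. \tag{3}$$
The last row of $\Gamma$ is $(0,\dots,0,1)$. By induction, the entries of $b^kT^k\Omega_k$ lie in $\mathbb Z[z]$ and have degree at most $k$.

**Lemma 1.** *If $\ell\nmid b$, the entries of $d_k^mT^k\Omega_k/k!$ have $\ell$-integral coefficients.*

*Proof.* With $b$ held fixed, these coefficients are polynomials in $\alpha,\beta$. So it suffices to treat a dense subset of $\mathbb Z_\ell^{2m}$. We take the integer parameters with
$$\beta_1>\alpha_1>\beta_2>\alpha_2>\dots>\beta_m>\alpha_m .$$
The operator in (1) sends $z^s$ to $\prod(s+\beta_j)z^s-\prod(s+\alpha_j)z^{s+1}$. Hence, for each $j$, it annihilates a Laurent polynomial that begins with $z^{-\beta_j}$ and ends with $z^{-\alpha_j}$. These $m$ solutions have disjoint supports, so $y'=Ay$ has a fundamental matrix over $\mathbb Q(z)$.

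Let $\mathcal O$ be the localization of $\mathbb Z[z]$ at the prime ideal $(\ell)$. This discrete valuation ring contains the entries of $\Omega$. If $h\in\mathcal O$, then $h'\in\mathcal O$ and $h(z+Tt)\in\mathcal O[[t]]$.

A nonzero rational solution of $y'=Ay$, multiplied by a suitable power of $\ell$, is the first column of a matrix $J\in GL_m(\mathcal O)$. The first column of $J^{-1}AJ-J^{-1}J'$ is then zero, and its lower right block again has a rational fundamental matrix. By induction we may choose $J$ so that $J^{-1}AJ-J^{-1}J'$ is strictly upper triangular.

The system for $(xJ,u)$ is now strictly upper triangular of size $m+1$ over $\mathcal O$. Its Taylor matrix $\widetilde\Gamma$ is therefore a sum of iterated integrals, of length at most $m$, of series in $\mathcal O[[t]]$. With $\widehat J=\operatorname{diag}(J,1)$ we have $\Gamma=\widehat J(z)\,\widetilde\Gamma\,\widehat J(z+Tt)^{-1}$. Example 2 completes the proof. ∎

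**Theorem 1.** *Let $N\ge1$ and $\psi_k=b^k\gcd(k!,\,b^kd_k^{mN})$. In a product of at most $N$ entries of $\Gamma$, the coefficient of $t^i$, $i\le k$, lies in $\psi_k^{-1}\mathbb Z[z]$ and has degree at most $i$. Moreover,*
$$\limsup\psi_k^{1/k}\le b\,e^{\chi(b)+1+\frac12+\dots+\frac1{mN}}\le mN\,b\,e^{\chi(b)+1}.$$

*Proof.* By Leibniz's rule, the coefficient has degree at most $i$ and its denominator divides $b^kk!$. By Lemma 1, the part of this denominator prime to $b$ divides $d_k^{mN}$. This proves the first assertion.

The primes dividing $b$ contribute at most $e^{k\chi(b)}$ to the gcd. The other primes up to $\sqrt k$ contribute $e^{o(k)}$. Each remaining prime has exponent
$$\min(\lfloor k/\ell\rfloor,mN)=\#\{1\le j\le mN:\ \ell\le k/j\}.$$
The prime number theorem now gives the bound. ∎

**Remark 1.** For the adjoint system alone, $m-1$ integrations suffice. Its factorials thus cancel with constant $be^{\chi(b)+1+1/2+\dots+1/(m-1)}$, for arbitrary rational parameters. This replaces [1, Lemma 11].

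## 4. Subspaces invariant under monodromy

Fix a rational base point $\xi$ with $0<|\xi|<1$. Near $\xi$, let $\mathcal X$ be the solution space of the adjoint system and $\mathcal Y$ the affine solution space of (2). For $x\in\mathcal X$ and $y,y_*\in\mathcal Y$, the product $x\cdot(y-y_*)$ is constant in $z$. This identifies the solution space $V$ of $y'=Ay$ with the linear forms on $\mathcal X$.

Let $S^k=\operatorname{Sym}^kV$. For $N\ge1$ put
$$n=N+m-1,\qquad \omega=\dim S^{N-1}=\binom{n-1}{m-1},\qquad \theta=\dim S^N=\frac nN\,\omega .$$
Let $W$ be the space of functions on $\mathcal X\times\mathcal Y$ of the form
$$w(x,y)=w_1(x)\,\bigl(x\cdot(y-y_*)\bigr)+w_2(x),\qquad w_1\in S^{N-1},\quad w_2\in S^N. \tag{4}$$
It has dimension $\omega+\theta$, does not depend on $y_*$, and carries an action of the monodromy. Write $w|_Y=w(\,\cdot\,,Y)\in S^N$.

Let $G\subset GL(V)$ be the Zariski closure of the monodromy group. We use three published facts.

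- **(a)** The local monodromy at $1$ is a complex reflection with nontrivial eigenvalue $\zeta=e^{-2\pi i\gamma}$. Under 1) and 3), its conjugates generate an irreducible group [13, §§2–3 and Theorem 5.3].
- **(b)** For rational parameters satisfying 1)–4), the group $G$ is finite or contains $SL(V)$ ([13, Theorems 5.8 and 6.5]; [14, Theorem 3.5.8]).
- **(c)** A finite irreducible reflection group containing a reflection of order at least $3$ has nontrivial centre. This is read off the classification in [15].

By 4), $\zeta\ne\pm1$. It follows that $G$ always contains a scalar other than $1$. For $m=1$ take $\zeta$; for $m\ge2$ use the centre of $SL(V)$ or (c).

**Lemma 2.** *Let $U\subset W$ be invariant under monodromy, with $0\ne U\ne W$. Put $r=\dim U$ and $s=\dim U|_Y$. Then*
$$Ns-n(r-s)\ge1 .$$

*Proof.* Let $\mathcal G$ be the Zariski closure of the monodromy in the affine group of $\mathcal Y$. It preserves $U$ and maps onto $G$. We first find a point $y_*\ne Y$ whose stabilizer still maps onto $G$.

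The translations in $\mathcal G$ form a $G$-invariant subspace of $V$, which is $V$ or $0$ by (a). In the first case any $y_*\ne Y$ will do. In the second case $\mathcal G\cong G$. An element whose linear part is a scalar other than $1$ is then central, so its unique fixed point $y_*$ is fixed by all of $\mathcal G$.

If this point were $Y$, the function $f$ would be single-valued, hence rational with no finite pole other than $1$. For large $k$, the coefficient $f_k$ would be a polynomial in $k$, nonzero by 0). Since $f_{k+1}/f_k=1+(\gamma-m)/k+O(k^{-2})$, its degree would be $\gamma-m$, contrary to 4).

With this $y_*$, formula (4) identifies $W$ with the $G$-module $S^{N-1}\oplus S^N$, and
$$w|_Y=vw_1+w_2,\qquad v=Y-y_*\ne0 .$$
A scalar other than $1$ acts differently on the two summands. Hence
$$U=U_1\oplus U_2, \tag{5}$$
with $G$-invariant subspaces $U_1\subset S^{N-1}$ and $U_2\subset S^N$.

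If $G\supset SL(V)$, both symmetric powers are irreducible, so $U$ is one of them. Then $s=r\ge1$ and the inequality holds. The remaining case, that of finite $G$ with $m\ge2$, is a separate computation given in §7. ∎

## 5. Approximating forms

Fix $0<\varepsilon<1/(m+2)$. Let $n$ be the largest integer less than $1/\varepsilon$, and put $N=n-m+1$. For an admissible $\Phi$ set
$$\kappa=1+\frac{\omega-\varepsilon}\theta=2-\frac{m-1}n-\frac\varepsilon\theta,\qquad \Lambda=\Phi^{\kappa(\omega/\varepsilon-1)} .$$
From $\varepsilon<1/n\le\varepsilon/(1-\varepsilon)$ we obtain
$$2-(m+1)\varepsilon\le\kappa\le2-(m-1)\varepsilon,\qquad \omega\le\frac{\varepsilon^{1-m}}{(m-1)!},\qquad mN\le\varepsilon^{-2}. \tag{6}$$
Below, $M$ is a large integer and $K=\lfloor\kappa M\rfloor$. The letter $c$ denotes constants depending only on the system and on $N$.

**Lemma 3.** *There are forms $P(z,X)\ne0$ and $Q(z,X)$ of degrees $N-1$ and $N$ in $X=(X_1,\dots,X_m)$, polynomial of degree less than $M$ in $z$, such that*
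$$R(z,X)=P(z,X)\,\bigl(X\cdot Y(z)\bigr)-Q(z,X)$$
*is divisible by $z^K$. The coefficients of $P$ and $\varphi_MQ$ are integers, and those of $P$ have modulus at most $\Lambda^Me^{o(M)}$.*

*Proof.* Require the coefficients of $z^M,\dots,z^{K-1}$ in $P\,(X\cdot Y)$ to vanish, and let $Q$ be the part of degree less than $M$. This imposes $\theta(K-M)\le(\omega-\varepsilon)M$ linear equations on the $\omega M$ coefficients of $P$.

The Taylor coefficients of $Y$ grow at most polynomially. After multiplication by $\varphi_K$, the equations therefore have integer coefficients of modulus at most $\Phi^Ke^{o(M)}$. Siegel's lemma gives a nonzero integer solution bounded by $(\omega M\Phi^Ke^{o(M)})^{(\omega-\varepsilon)/\varepsilon}$. ∎

**Lemma 4.** *For all large $M$, every nonzero $x\in\mathcal X$ and every $y\in\mathcal Y$, the function*
$$F_{x,y}(z)=P(z,x(z))\,\bigl(x(z)\cdot y(z)\bigr)-Q(z,x(z))$$
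*vanishes at $\xi$ to order at most $\varepsilon M+c$.*

*Proof.* For $z$ near $\xi$, the function $w_z\colon(x,y)\mapsto F_{x,y}(z)$ belongs to $W$, and $w_z|_Y(x)=R(z,x(z))$. Let $U$ be the span of the $w_z$, with $r=\dim U$ and $s=\dim U|_Y$. We have $U\ne0$ because $P\ne0$. Analytic continuation of $w_z$ along a loop stays in $U$, and it amounts to applying the monodromy to $(x,y)$. So $U$ is invariant.

The functions $z\mapsto\lambda(w_z)$, $\lambda\in U^*$, form an $r$-dimensional space $\mathcal F$. This space is spanned by the $F_{x,y}$ and is invariant under monodromy. Its Wronskian $\Delta\ne0$ has moderate growth and is multiplied by a constant along each loop. Thus
$$\Delta=z^{\mu_0}(1-z)^{\mu_1}\Delta_0(z),$$
where $\Delta_0$ is a polynomial that does not vanish at $0$ or $1$.

Choose a basis of $U^*$ in which $s$ members factor through $U|_Y$. The corresponding functions are linear combinations of the $R(z,x(z))$. As $z\to0$ along the segment from $\xi$, they and their first $r-1$ derivatives are $O(|z|^{K-c})$. All entries of the Wronskian are $O(|z|^{-c})$, $O(|1-z|^{-c})$ and $O(|z|^{M+c})$ along rays to $0$, $1$ and $\infty$ respectively. Only the implied constants here depend on $P$ and $Q$. Therefore
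$$\operatorname{Re}\mu_0\ge sK-c,\qquad \operatorname{Re}\mu_1\ge-c,\qquad \operatorname{Re}(\mu_0+\mu_1)+\deg\Delta_0\le rM+c,$$
and so
$$0\le\deg\Delta_0\le\Bigl(r-s-\frac Nn\,s+\frac{\varepsilon s}\theta\Bigr)M+c .$$

If $U\ne W$, Lemma 2 bounds the bracket by $\varepsilon-1/n<0$, which is impossible for large $M$. Hence $U=W$, and the bracket equals $\varepsilon$.

Evaluation at $(x,y)$ is a nonzero functional on $W$, so $F_{x,y}\ne0$. Including this function in a basis of $\mathcal F$ gives
$$\operatorname{ord}_\xi F_{x,y}\le\operatorname{ord}_\xi\Delta+r-1\le\varepsilon M+c. \qquad ∎$$

## 6. Application to hypergeometric values

The construction leads to the constant
$$C_1=\bigl(3b\,e^{\chi(b)+2}\varepsilon^{-3}\bigr)^\varepsilon\,\Phi\Lambda .$$
We first compare it with the constant of [1],
$$C_0=\bigl(8b_0He^{\chi(b_0)+3}\bigr)^{\varepsilon(1-\log\varepsilon)}\,\Phi^{\,1+\varepsilon+(2-(m-1)\varepsilon)/(\varepsilon^m(m-1)!)} . \tag{7}$$

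**Lemma 5.** *If $\Phi\ge\Phi_0$ is admissible, then $C_1\le C_0$.*

*Proof.* Put $g=\gcd(q_1,q_2)$. Expanding the product in the definition of $\rho$ gives $\rho(d)\ge\sum_{i\le d}1/i>\log d$. Hence $\Phi\ge\Phi_0\ge g$.

For rational $\lambda\notin\{0,-1,\dots\}$, counting multiples of powers of $\ell$ gives
$$v_\ell\Bigl(\frac{(\lambda)_k}{k!}\Bigr)=\begin{cases}O(\log k),&\ell\nmid\operatorname{den}\lambda,\\ -k\bigl(v_\ell(\operatorname{den}\lambda)+\frac1{\ell-1}\bigr)+O(\log k),&\ell\mid\operatorname{den}\lambda.\end{cases}$$
Thus $-v_\ell(f_k)\ge k\,(v_\ell(q_1)-2v_\ell(q_2))-O(\log k)$. Using the primes with $v_\ell(q_1)>v_\ell(q_2)$, we obtain $\Phi\ge q_1/g^2$. So $q_1\le\Phi^3$.

Since $b\mid b_0q_1$ and $\chi(q_1)\le\log q_1$, we have $be^{\chi(b)}\le b_0e^{\chi(b_0)}\Phi^6$. Consequently
$$C_1\le\bigl(3b_0e^{\chi(b_0)+2}\varepsilon^{-3}\bigr)^\varepsilon\,\Phi^{\,1+6\varepsilon-\kappa+\kappa\omega/\varepsilon}.$$
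The first factor is at most the first factor of (7), because $L^{1-\log\varepsilon}\ge L\varepsilon^{-3}$ for $L\ge e^3$. Also $\kappa>5\varepsilon$: for $m\ge2$ this follows from (6), and for $m=1$ we have $\kappa=2-\varepsilon$. Now (6) bounds the exponent of $\Phi$ by that in (7). ∎

**Theorem 2.** *Let $f$ satisfy 0)–4), let $\Phi\ge\Phi_0$ be admissible, and let $0<\varepsilon<1/(m+2)$. Define $C_0$ by (7). Suppose that the rational number $\xi=a_1/a_2\ne0$, $a_2=\operatorname{den}\xi$, satisfies*
$$a_2^{1-(m+2)\varepsilon}>C_0|a_1|^{2-(m+1)\varepsilon}. \tag{8}$$
*Then $f(\xi)$ is irrational. Moreover, for every*
$$\eta>\eta_0=\frac{(1+\varepsilon)\log a_2+\log C_0}{(1-(m+2)\varepsilon)\log a_2-\log C_0-(2-(m+1)\varepsilon)\log|a_1|}$$
*there is $q_*=q_*(f,\xi,\varepsilon,\eta)$ such that*
$$\Bigl|f(\xi)-\frac pq\Bigr|>q^{-1-\eta}\qquad\text{for all integers }p\text{ and }q>q_* .$$

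*Proof.* Inequality (8) implies $a_2>a_1^2$, so $|\xi|\le1/2$. Given $p/q$, choose the solutions with
$$x(\xi)=(1,0,\dots,0),\qquad y(\xi)=(p/q,0,\dots,0)^{\mathsf T}.$$
The constant $x\cdot(y-Y)$ equals $p/q-f(\xi)$. Hence $F=F_{x,y}$ satisfies
$$F(z)=R(z,x(z))+\bigl(p/q-f(\xi)\bigr)P(z,x(z)). \tag{9}$$
By Lemma 4, $k=\operatorname{ord}_\xi F\le\varepsilon M+c$. Let $I\ne0$ be the coefficient of $t^k$ in $F(\xi+T(\xi)t)$.

By (3), at the point $\xi+T(\xi)t$ we have $x_j=\Gamma_{1j}(\xi,t)$ and $x\cdot y=p/q+\Gamma_{1,m+1}(\xi,t)$. The coefficient of $t^j$ in $(z+Tt)^i$ lies in $\mathbb Z[z]$ and has degree at most $i+j$. So Theorem 1 and Lemma 3 give
$$q\,\varphi_M\,\psi_k\,a_2^{M+k}\,I\in\mathbb Z\setminus\{0\}. \tag{10}$$

On the circle $|z-\xi|=\varepsilon|\xi|/2$, the fixed function $x(z)$ is bounded and $|z|\le|\xi|e^{\varepsilon/2}<2/3$. Since $K\le2M$, Lemma 3 gives there
$$|P(z,x(z))|\le\Lambda^Me^{o(M)},\qquad |R(z,x(z))|\le\Lambda^M|\xi|^Ke^{\varepsilon M+o(M)} .$$
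The ratio of $|T(\xi)|$ to the radius is at most $3/\varepsilon$. By (9) and Cauchy's inequality,
$$|I|\le(3/\varepsilon)^k\Lambda^Me^{\varepsilon M+o(M)}\bigl(|\xi|^K+|f(\xi)-p/q|\bigr).$$
Combining this with (10), the bound for $\psi_k$ and (6), we obtain
$$1\le q\,(C_1a_2^{1+\varepsilon})^Me^{o(M)}\bigl(|\xi|^{(2-(m+1)\varepsilon)M}+|f(\xi)-p/q|\bigr),$$
uniformly in $p$ and $q$.

Put $D_1=C_0a_2^{1+\varepsilon}$ and $D_2=D_1^{-1}|\xi|^{-2+(m+1)\varepsilon}$. Then (8) says that $D_2>1$, and $\eta_0=\log D_1/\log D_2$. Choose $E_1>D_1$ and $1<E_2<D_2$ with $\eta'=\log E_1/\log E_2<\eta$. By Lemma 5, for all $M$ beyond a bound independent of $p$ and $q$,
$$1\le qE_2^{-M}+qE_1^M\,|f(\xi)-p/q| .$$
Letting $M\to\infty$ shows that $f(\xi)\ne p/q$. For large $q$, take $M=\lceil\log(2q)/\log E_2\rceil$. This gives $|f(\xi)-p/q|\ge E_1^{-1}(2q)^{-1-\eta'}$, which exceeds $q^{-1-\eta}$ once $q$ is large enough. ∎

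**Remark 2.** One may always take
$$\Phi=q_1\prod_{j=1}^me^{\chi(\operatorname{den}\alpha_j)+\rho(\operatorname{den}\beta_j)}\ \ge\ \Phi_0 .$$
Indeed, Example 1 handles the factors $(\alpha_j)_i/i!$. By partial fractions, the denominators of $i!/(\beta+1)_i$, $i\le k$, divide the least common multiple of the numerators of $\beta+1,\dots,\beta+k$. This is at most $e^{\rho(\operatorname{den}\beta)k+o(k)}$, by the prime number theorem for progressions [5, Lemma 3.2].

If $\operatorname{den}\alpha_j=\operatorname{den}\beta_j$ for every $j$, the primes dividing this denominator cancel from $(\alpha_j)_i/(\beta_j+1)_i$. In that case $\Phi_0$ itself is admissible.

**Remark 3.** The same proof gives Theorem 2 for any admissible $\Phi$, with $C_1$ in place of $C_0$.

## 7. Invariant subspaces for finite monodromy groups

It remains to prove Lemma 2 when $G$ is finite and $m\ge2$. We use the standard averaging identity for a group with irreducible symmetric square, familiar from unitary $2$-designs.

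**Lemma 6.** *The $G$-module $S^2$ is irreducible.*

*Proof.* Take a $\zeta$-eigenvector of the reflection in (a), and call its images under $G$ *roots*. Write $\sigma_a$ for the conjugate reflection with root $a$. Since $\zeta\ne\pm1$, the $\zeta^2$-eigenspace of $\sigma_a$ on $S^2$ is the line $\mathbb Ca^2$. So one irreducible summand $L$ of $S^2$ contains $a^2$, and therefore contains the squares of all roots.

The space $L_a=\{h\in V: ah\in L\}$ contains $a$. We check that every $\sigma_{a'}$ preserves it. This is clear if $\sigma_{a'}$ fixes $a$. Otherwise $a,\sigma_{a'}a,\sigma_{a'}^2a$ are three distinct points of the line $a+\mathbb Ca'$. Their squares lie in $L$, so $aa'\in L$. Thus $a'\in L_a$, and $\sigma_{a'}$ again preserves $L_a$.

By (a), $L_a=V$. The roots span $V$, so $L=S^2$. ∎

*End of the proof of Lemma 2.* We keep the decomposition (5). Choose an orthonormal basis $v_1,\dots,v_m$ for a $G$-invariant Hermitian form on $V$. Give $\operatorname{Sym}V$ the invariant inner product in which multiplication by $v_j$ is adjoint to $\partial_j=\partial/\partial v_j$. Euler's identity gives
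$$\sum_jv_j\partial_j=N\ \text{ on }S^N,\qquad \sum_j\partial_jv_j=n\ \text{ on }S^{N-1}. \tag{11}$$

Let $Z_j\colon U_1\to U_2^\perp$ and $Z_j'\colon U_1^\perp\to U_2$ be multiplication by $v_j$ followed by orthogonal projection. Using the Hilbert–Schmidt norm, put $\tau=\sum\|Z_j\|^2$ and $\tau'=\sum\|Z_j'\|^2$. Taking traces of (11) over $U_2$ and $U_1$ gives
$$N\dim U_2-n\dim U_1=\tau'-\tau .$$
Write $v/\|v\|=\sum\lambda_jv_j$ and $Z=\sum\lambda_jZ_j$. Since $U|_Y=vU_1+U_2$, we have $s=\dim U_2+\operatorname{rank}Z$ and $r-s=\dim U_1-\operatorname{rank}Z$. Hence
$$Ns-n(r-s)=\tau'-\tau+(N+n)\operatorname{rank}Z. \tag{12}$$

The traces of $ZZ^*$ and $(ZZ^*)^2$ do not change when $v$ moves in its $G$-orbit. By Schur's lemma for $V$ and $S^2$, the orbit averages of $\lambda_i\bar\lambda_j$ and $\lambda_i\bar\lambda_j\lambda_k\bar\lambda_l$ are
$$\frac{\delta_{ij}}m\qquad\text{and}\qquad\frac{\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}}{m(m+1)} .$$
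By (11), $0\le\sum Z_jZ_j^*\le N$ and $0\le\sum Z_j^*Z_j\le n$. Both operators have trace $\tau$. Therefore
$$\operatorname{tr}ZZ^*=\frac\tau m,\qquad \operatorname{tr}\bigl((ZZ^*)^2\bigr)=\frac{\operatorname{tr}\bigl((\sum Z_jZ_j^*)^2\bigr)+\operatorname{tr}\bigl((\sum Z_j^*Z_j)^2\bigr)}{m(m+1)}\le\frac{(N+n)\,\tau}{m(m+1)} .$$
Cauchy–Schwarz, applied to the nonzero eigenvalues of $ZZ^*$, yields $(N+n)\operatorname{rank}Z\ge(1+1/m)\tau$. So the integer (12) is at least $\tau'+\tau/m$.

If $\tau=\tau'=0$, then $v_jU_1\subset U_2$ and $\partial_jU_2\subset U_1$ for all $j$. The space $U_1$ is then invariant under all $\partial_iv_j$, so it is $0$ or $S^{N-1}$. The same inclusions force $U=0$ or $U=W$, both excluded. Hence (12) is at least $1$. ∎
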